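\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\textbf{A Short Proof of the Asymptotic Properties of the Smoothed Estimator in the Change-Plane Cox Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The change-plane Cox model describes survival data in which a hyperplane separates two subgroups with different covariate effects. Takeishi (2021) showed that the maximum smoothed partial likelihood estimator in this model is strongly consistent, that its classification component converges at the rate of the bandwidth $h_n$, and that its regression component is asymptotically normal. This paper gives a short proof of all three results without empirical process theory. An exponential bound for the partial likelihood ratio at a fixed parameter, summed over a finite grid, yields consistency and the rate together. Normality then reduces to the ordinary Cox model. The argument needs fewer assumptions and gives the almost sure rate $h_n+n^{-1}\log n$, with no lower bound on the bandwidth.
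\end{abstract}

\section{Introduction}

Change-plane models allow the effect of covariates to differ between two subgroups, and they learn the subgroups from the data. For a survival time $T^\circ$ with covariates $W=(Z,U,V,X)\in\R^{p_1}\times\R^{p_2}\times\R\times\R^q$, the change-plane Cox model specifies the conditional hazard
\begin{equation}\label{model}
\lambda(t\mid W)=\lambda(t)e^{\eta(W,\theta)},\qquad \eta(W,\theta):=Z'\beta+U'\gamma\,1\{V+X'\psi\ge0\}.
\end{equation}
Here $\theta=(\xi,\psi)$ consists of a regression parameter $\xi=(\beta,\gamma)$ and a classification parameter $\psi$.

Several authors have studied estimation in (\ref{model}). \citet{pons} treats a threshold in a single covariate. For a general hyperplane, \citet{wei} prove consistency of a sieve estimator, and \citet{deng} obtain the rate $n^{-1}$ and a limit law for the unsmoothed estimator of $\psi$. Following \citet{horowitz} and \citet{seo}, \citet{takeishi} replaces the indicator by a kernel with bandwidth $h_n$. The main result of that paper is that the resulting maximum smoothed partial likelihood estimator (MSPLE) satisfies
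\begin{equation}\label{target}
\widehat\theta_n\to\theta_0\ \text{a.s.},\qquad \widehat\psi_n-\psi_0=O_p(h_n),\qquad n^{1/2}(\widehat\xi_n-\xi_0)\to_d N(0,\mathcal I^{-1}),
\end{equation}
where $\mathcal I$ is the information matrix for known $\psi_0$. The first assertion holds for any $h_n\to0$, and the other two for $n^{-1}\log n\ll h_n\ll n^{-1/2}$.

The proof of (\ref{target}) in that paper relies on empirical processes. Consistency comes from a nonparametric likelihood and a series of Glivenko--Cantelli arguments. The rate requires a second analysis: the score for $\psi$ is approximated uniformly in six steps, using entropy bounds and a maximal inequality of \citet{gine}, and the sign of the limiting score is then examined. Fast rates in related regression models are also obtained through empirical process theory \citep{mukherjee,kang}.

This paper proves (\ref{target}) by comparing values of the objective function. For each fixed $\theta$, the unsmoothed partial likelihood ratio is exponentially small in $nD(\theta)$, where $D(\theta)$ is a variance of $\eta(W,\theta)-\eta(W,\theta_0)$ (Proposition \ref{exp}). A union bound over a grid of mesh $1/n$ costs $n^{-1}\log n$, and smoothing costs $h_n$. As $D$ vanishes only at $\theta_0$ and grows linearly in $\|\psi-\psi_0\|$, the same inequality gives consistency and the rate (Propositions \ref{cons} and \ref{rate}). It follows that $\widehat\xi_n$ nearly solves the score equation of the Cox model with known subgroups, which gives normality (Proposition \ref{normal}). Nothing is differentiated with respect to $\psi$. Beyond elementary probability, we use only two textbook facts on the ordinary Cox model, stated in the appendix; the original proof uses them as well.

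The tools have earlier sources. Bounding a fractional moment of a likelihood ratio and summing over a net is the method of \citet{ibragimov} and \citet{wong}, and \citet{geer} derives likelihood rates for counting processes from exponential martingale inequalities. Closest to our Proposition \ref{exp} is Appendix F.1 of \citet{wang}, where a supermartingale built from the Cox partial likelihood ratio is combined with a union bound to control prediction error. Splitting a sample into independent pairs goes back to \citet{hoeffding}. Setting a smoothing error of order $h_n$ against linear growth in $\psi$ is used at the population level by \citet{ohnishi} for Gaussian change-plane regression. Our identification step condenses that of \citet{takeishi}, which follows \citet{seo}. What we add is the observation that these devices suffice for all of (\ref{target}).

Section 2 defines the estimator. Section 3 treats consistency, Section 4 treats the rate and the limit distribution, and Section 5 concludes. The propositions are proved in Appendix A.1, with two elementary lemmas in Appendix A.2.

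\section{Model and Estimator}

Let (\ref{model}) hold at $(\theta_0,\lambda_0)$ and put $\Lambda_0(t):=\int_0^t\lambda_0(s)ds$. With a censoring time $C$, let $T:=\min\{T^\circ,C\}$, $\delta:=1\{T^\circ\le C\}$ and $Y(t):=1\{T\ge t\}$. The data are the first $n\ge 2$ terms of a sequence of independent copies of $(T,\delta,W)$.

It is convenient to regard subgroup membership as an argument of the likelihood. For $k\in[0,1]^n$, let $\phi_i(k):=(Z_i',k_iU_i')'$ and
\[
\ell_n(\xi,k):=\frac1n\sum_{i=1}^n\delta_i\left[\xi'\phi_i(k)-\log\Big(\frac1n\sum_{j=1}^nY_j(T_i)e^{\xi'\phi_j(k)}\Big)\right].
\]
Given a kernel $\K$ and a bandwidth $h_n>0$, the exact and smoothed memberships are
\[
k_i(\psi):=1\{V_i+X_i'\psi\ge0\},\qquad k_i^*(\psi):=\K\big((V_i+X_i'\psi)/h_n\big).
\]
The scaled log partial likelihood is $l_n(\theta):=\ell_n(\xi,k(\psi))$, and its smoothed version is $l_n^*(\theta):=\ell_n(\xi,k^*(\psi))$. The MSPLE $\widehat\theta_n=(\widehat\xi_n,\widehat\psi_n)$ is any measurable maximizer of $l_n^*$ over the parameter space $\Theta$.

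We write $\|\cdot\|$ for the Euclidean norm and $|k|_n:=n^{-1}\sum_i|k_i|$. The letters $c$ and $\Cc$ denote positive constants. They may change from line to line but do not depend on $n$, $\theta$ or the data.

\section{Consistency of the MSPLE}

We begin with the conditions on the model.

\begin{assumption}\label{a:time}
(a) Given $W$, the times $T^\circ$ and $C$ are independent. (b) For some $\tau\in(0,\infty)$, $C\le\tau$ and $\Pp(T=\tau\mid W)>0$ a.s. (c) $0<\Lambda_0(\tau)<\infty$.
\end{assumption}

\begin{assumption}\label{a:par}
$\Theta$ is compact, $\theta_0$ is an interior point of $\Theta$, and $\gamma_0\ne0$.
\end{assumption}

\begin{assumption}\label{a:cov}
(a) $\|Z\|$, $\|U\|$ and $\|X\|$ are bounded by a constant $B$. (b) Given $X$, the variable $V$ has an everywhere positive Lebesgue density a.s. (c) $\E[XX']$ is nonsingular. (d) $\Var(Z\mid V,X)$ and $\Var(U\mid V,X)$ are nonsingular a.s.
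\end{assumption}

These follow from Assumptions 1--3 of \citet{takeishi}. The condition $\Lambda_0(\tau)>0$ is the requirement there that the baseline hazard be nonzero, understood on the follow-up period as in that paper's identification proof; otherwise no failure is ever observed.

The partial likelihood is unchanged when a constant is added to $\eta$, so we measure distance modulo constants. Put $g_\theta:=\eta(W,\theta)-\eta(W,\theta_0)$ and $p_\tau:=\Pp(T=\tau)$, and define
\[
D(\theta):=\min_{m\in\R}\E\big[Y(\tau)(g_\theta-m)^2\big]=p_\tau\Var(g_\theta\mid T=\tau).
\]
The minimum is attained at $m_\theta:=\E[g_\theta\mid T=\tau]$. The first proposition says that $D$ identifies $\theta_0$, and the second that $D$ controls the partial likelihood ratio.

\begin{proposition}\label{ident}
Under Assumptions \ref{a:time}--\ref{a:cov}, $m_\theta$ and $D(\theta)$ are continuous on $\Theta$, and $D(\theta)=0$ only for $\theta=\theta_0$.
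\end{proposition}

\begin{proposition}\label{exp}
Under Assumptions \ref{a:time}--\ref{a:cov}, there is $c>0$ such that, for all $n\ge2$ and $\theta\in\Theta$,
\[
\E\exp\Big\{\frac n4\big(l_n(\theta)-l_n(\theta_0)\big)\Big\}\le e^{-cnD(\theta)}.
\]
\end{proposition}

The next condition is Assumption 4 of \citet{takeishi} without continuity of the kernel. Continuity guarantees that a maximizer exists, but plays no other role here.

\begin{assumption}\label{a:ker}
$\K$ is a distribution function and $h_n\to0$.
\end{assumption}

One quantity accounts for both smoothing and rounding to a grid. Let $\kappa(s):=1$ for $s\le0$ and $\kappa(s):=\K(-s)+1-\K(s)$ for $s>0$, and set
\[
b_i(\psi,r):=\kappa\Big(\frac{|V_i+X_i'\psi|-Br}{h_n}\Big)\in[0,1],\qquad \rho_n:=\sup_{\theta\in\Theta}\E\, b_1(\psi,1/n).
\]
Lemma \ref{smooth} shows that $b_i(\psi,r)$ bounds the change in the membership of subject $i$ when the indicator is smoothed and $\psi$ is moved by at most $r$. It also shows that $\rho_n\to0$.

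\begin{proposition}\label{cons}
Under Assumptions \ref{a:time}--\ref{a:ker}, there are $\widetilde\theta_n\in\Theta$ with $\|\widetilde\theta_n-\widehat\theta_n\|\le1/n$ and
\begin{equation}\label{basic}
D(\widetilde\theta_n)=O(\rho_n+n^{-1}\log n)\quad\text{a.s.}
\end{equation}
In particular, $\widehat\theta_n\to\theta_0$ a.s.
\end{proposition}

\section{Asymptotic Distribution of the MSPLE}

To turn (\ref{basic}) into a rate, we need an upper bound on $\rho_n$ and a lower bound on $D$. Write $S:=V+X'\psi_0$ and $R:=(T,Z,U,X)$.

\begin{assumption}\label{a:mom}
$\int|s|\,d\K(s)<\infty$.
\end{assumption}

\begin{assumption}\label{a:den}
(a) Given $R$, the variable $S$ has a Lebesgue density $f(\cdot\mid R)$ bounded by a constant $\bar f$. (b) There are $\varepsilon>0$ and a measurable $\underline f\ge0$ such that $f(s\mid R)\ge\underline f(R)$ for $|s|\le\varepsilon$ and
$\Sigma:=\E[Y(\tau)(U'\gamma_0)^2\underline f(R)XX']$ is positive definite.
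\end{assumption}

Both are implied by the conditions of \citet{takeishi}. Assumption 5 there requires $\K$ to have a density with $\int|s|\K'(s)ds<\infty$. Assumption 6 there requires $f$ to be bounded and to have a derivative in $s$ bounded by some $L$. We may therefore take $\underline f(R)=\max\{f(0\mid R)-L\varepsilon,0\}$. As $\varepsilon\downarrow0$, $\Sigma$ tends to $\E[Y(\tau)(U'\gamma_0)^2f(0\mid R)XX']$, which is positive definite by Assumption 7(a) there. Assumption 7(b) there is not needed.

Our condition allows $f(\cdot\mid R)$ to jump at zero, which is useful in this model. If $C\equiv\tau$, for example, Bayes' rule shows that on $\{T=\tau\}$ the density $f(s\mid R)$ is proportional to
\[
f_{S\mid Z,U,X}(s)\exp\big\{-\Lambda_0(\tau)e^{Z'\beta_0+U'\gamma_01\{s\ge0\}}\big\}.
\]
This jumps whenever $U'\gamma_0\ne0$ and the first factor is continuous and positive at zero.

\begin{proposition}\label{rate}
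Under Assumptions \ref{a:time}--\ref{a:den}, $\|\widehat\psi_n-\psi_0\|=O(h_n+n^{-1}\log n)$ a.s. In particular, $\widehat\psi_n-\psi_0=O_p(h_n)$ if $(\log n)/(nh_n)\to0$.
\end{proposition}

For the limit distribution, let $\phi:=(Z',U'1\{S\ge0\})'$ and $a(t):=Y(t)e^{\eta(W,\theta_0)}$, and define
\[
\mathcal I:=\int_0^\tau\left(\E[a(t)\phi\phi']-\frac{\E[a(t)\phi]\,\E[a(t)\phi]'}{\E[a(t)]}\right)d\Lambda_0(t).
\]

\begin{proposition}\label{normal}
Under Assumptions \ref{a:time}--\ref{a:den}, $\mathcal I$ is positive definite. If also $n^{1/2}h_n\to0$, then
\[
n^{1/2}(\widehat\xi_n-\xi_0)\to_dN(0,\mathcal I^{-1}).
\]
\end{proposition}

Propositions \ref{cons}, \ref{rate} and \ref{normal} contain Propositions 2, 3 and 6 of \citet{takeishi}, which are the three assertions in (\ref{target}). Positive definiteness of $\mathcal I$, which is Assumption 8 there, turns out to be automatic. Since $\K(s)=1\{s\ge0\}$ is allowed, the results also apply to maximizers of the unsmoothed partial likelihood; take $h_n=1/n$.

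\section{Conclusion}

The consistency and convergence rate of the MSPLE both follow from inequality (\ref{basic}), which needs only a bound at fixed parameter values and a union bound. Normality of the regression estimate is then inherited from the ordinary Cox model, for every bandwidth of order $o(n^{-1/2})$. The union bound introduces a factor $\log n$. This loses nothing in (\ref{target}), where $h_n$ dominates $n^{-1}\log n$. For the unsmoothed estimator, however, the argument does not recover the exact rate or the limit law for $\psi$ found by \citet{deng}.

\appendix

\section{Proofs}

By Assumptions \ref{a:par} and \ref{a:cov}(a), $\eta(W,\theta)$ and $g_\theta$ are bounded uniformly over $\Theta$; we use this without comment. Let $N_i(t):=\delta_i1\{T_i\le t\}$ and $a_i(t):=Y_i(t)e^{\eta(W_i,\theta_0)}$. We quote two standard facts, valid under Assumptions \ref{a:time} and \ref{a:cov}(a).

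\begin{itemize}
\item[(F1)] In the filtration generated by all covariates and by the failures and censorings up to time $t$, each $M_i(t):=N_i(t)-\int_0^ta_i\,d\Lambda_0$ is a martingale. So is the integral of a bounded predictable process with respect to $M_i$ \citep[Chapter 1]{fleming}.

\item[(F2)] The map $\xi\mapsto l_n(\xi,\psi_0)$ is the scaled log partial likelihood of an ordinary Cox model with the bounded covariate $\phi$. If $\mathcal I$ is positive definite, then $n^{1/2}\nabla_\xi l_n(\xi_0,\psi_0)\to_dN(0,\mathcal I)$, and $-\nabla_{\xi\xi'}l_n(\bar\xi_n,\psi_0)\to_p\mathcal I$ whenever $\bar\xi_n\to_p\xi_0$ (\citealp{andersen}; \citealp[Theorems 8.2.1, 8.2.2 and 8.4.1]{fleming}).
\end{itemize}
Neither fact involves smoothing or an unknown hyperplane.

\subsection{Proofs of the Propositions}

\begin{proof}[Proof of Proposition \ref{ident}]
If $\theta_j\to\theta$, then $g_{\theta_j}\to g_\theta$ outside the null event $\{V+X'\psi=0\}$. Dominated convergence gives the continuity.

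Suppose $D(\theta)=0$. Since $\Pp(T=\tau\mid W)>0$ a.s., $g_\theta$ is a.s.\ constant, and so $\Var(g_\theta\mid V,X)=0$ a.s. With $\iota:=1\{V+X'\psi\ge0\}$ and $\iota_0:=1\{V+X'\psi_0\ge0\}$,
\[
g_\theta=Z'(\beta-\beta_0)+U'(\gamma\iota-\gamma_0\iota_0).
\]
The events $\{\iota=\iota_0=0\}$ and $\{\iota=\iota_0=1\}$ are determined by $(V,X)$ and have positive probability by Assumption \ref{a:cov}(b). On the first, Assumption \ref{a:cov}(d) for $Z$ forces $\beta=\beta_0$. The same assumption for $U$ then gives $\gamma\iota=\gamma_0\iota_0$ a.s. The second event yields $\gamma=\gamma_0\ne0$, and hence $\iota=\iota_0$ a.s. By Assumption \ref{a:cov}(b), $X'(\psi-\psi_0)=0$ a.s., and by Assumption \ref{a:cov}(c), $\psi=\psi_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}]
Fix $\theta$, let $g_i$ be the value of $g_\theta$ for subject $i$, and put
\[
H_i(t):=g_i-\log\frac{\sum_ja_j(t)e^{g_j}}{\sum_ja_j(t)},\qquad \nu_i(t):=e^{H_i(t)/2}-1,
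\]
where the logarithm is read as zero if nobody is at risk. These processes are adapted and left-continuous, hence predictable, and $|H_i|\le2\max_j|g_j|\le\Cc$. By construction,
\[
n\big(l_n(\theta)-l_n(\theta_0)\big)=\sum_i\int_0^\tau H_i\,dN_i,\qquad \sum_ia_i(e^{H_i}-1)=0.
\]
Since $e^{H_i}-1=2\nu_i+\nu_i^2$, the second identity reads $-\sum_ia_i\nu_i=\frac12\sum_ia_i\nu_i^2$.

Consider the process
\[
\mathcal E(t):=\exp\Big\{\frac12\sum_i\int_0^tH_i\,dN_i-\sum_i\int_0^ta_i\nu_i\,d\Lambda_0\Big\}.
\]
A jump of $N_i$ multiplies it by $1+\nu_i$, and a.s.\ no two failures coincide. Hence $d\mathcal E(t)=\mathcal E(t-)\sum_i\nu_i(t)\,dM_i(t)$. The integrands are bounded for fixed $n$, so (F1) gives $\E\,\mathcal E(\tau)=1$. The two identities above give
\begin{equation}\label{logE}
\log\mathcal E(\tau)=\frac n2\big(l_n(\theta)-l_n(\theta_0)\big)+\frac12\int_0^\tau\sum_ia_i\nu_i^2\,d\Lambda_0.
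\end{equation}

By boundedness, $a_i(t)\nu_i(t)^2\ge cY_i(\tau)H_i(t)^2$ for $t\le\tau$. Moreover, the risk-set term cancels in $H_i-H_j$, so that $H_i^2+H_j^2\ge(g_i-g_j)^2/2$. Group the subjects in pairs. Since $\Lambda_0(\tau)>0$, the last term of (\ref{logE}) is at least $\sum_{j\le n/2}\zeta_j$, where
\[
\zeta_j:=c_0Y_{2j-1}(\tau)Y_{2j}(\tau)(g_{2j-1}-g_{2j})^2
\]
for a constant $c_0>0$, which we decrease so that $\zeta_j\le1$. The $\zeta_j$ are i.i.d.\ with mean $2c_0p_\tau D(\theta)$. As $e^{-x}\le1-x/2$ on $[0,1]$, we have $\E e^{-\zeta_j}\le e^{-c_0p_\tau D(\theta)}$. By (\ref{logE}) and the Cauchy--Schwarz inequality,
\[
\E e^{n(l_n(\theta)-l_n(\theta_0))/4}\le\big(\E\,\mathcal E(\tau)\big)^{1/2}\big(\E e^{-\sum_j\zeta_j}\big)^{1/2}\le e^{-\lfloor n/2\rfloor c_0p_\tau D(\theta)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cons}]
Let $d:=p_1+p_2+q$ and $r_n:=\rho_n+n^{-1}\log n$. Choose a nonrandom set $G_n\subset\Theta$ that contains $\theta_0$, has at most $\Cc n^d$ points, and has a point within $1/n$ of every point of $\Theta$. Let $\widetilde\theta_n$ be a point of $G_n$ nearest to $\widehat\theta_n$.

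For fixed $\theta\in G_n$, consider the two variables
\[
\frac n4\big(l_n(\theta)-l_n(\theta_0)\big)+cnD(\theta)\qquad\text{and}\qquad\sum_ib_i(\psi,1/n)-2n\rho_n.
\]
The exponential of each has mean at most one. For the first this is Proposition \ref{exp}; for the second use independence and $e^x\le1+2x$ on $[0,1]$. By Markov's inequality, each variable exceeds $(d+2)\log n$ with probability at most $n^{-d-2}$. Sum over $G_n$ and apply the Borel--Cantelli lemma. Almost surely, for all large $n$ and all $\theta\in G_n$,
\begin{equation}\label{grid}
l_n(\theta)-l_n(\theta_0)\le-cD(\theta)+\Cc r_n,\qquad\frac1n\sum_ib_i(\psi,1/n)\le\Cc r_n.
\end{equation}

By Lemmas \ref{lip} and \ref{smooth}(a), the second bound in (\ref{grid}) implies that, for large $n$, $|l_n^*(\bar\theta)-l_n(\theta)|\le\Cc r_n$ whenever $\theta\in G_n$, $\bar\theta\in\Theta$ and $\|\bar\theta-\theta\|\le1/n$. We use this for $(\bar\theta,\theta)=(\widehat\theta_n,\widetilde\theta_n)$ and $(\theta_0,\theta_0)$, and then use the first bound:
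\[
0\le l_n^*(\widehat\theta_n)-l_n^*(\theta_0)\le l_n(\widetilde\theta_n)-l_n(\theta_0)+\Cc r_n\le-cD(\widetilde\theta_n)+\Cc r_n.
\]
This proves (\ref{basic}). Finally, $r_n\to0$ by Lemma \ref{smooth}(b). Proposition \ref{ident} and compactness give $\widetilde\theta_n\to\theta_0$, and thus $\widehat\theta_n\to\theta_0$, a.s.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
Lemma \ref{smooth}(c) gives $\rho_n\le\Cc(h_n+1/n)$. In view of Proposition \ref{cons}, it is enough to show that $D(\theta)\ge c\|\psi-\psi_0\|$ for $\theta$ near $\theta_0$.

Let $\Delta:=\psi-\psi_0$, with $0<B\|\Delta\|\le\varepsilon$. Let $A$ be the event that $1\{S+X'\Delta\ge0\}\ne1\{S\ge0\}$. It requires $S$ to lie in an interval with endpoints $0$ and $-X'\Delta$, so Assumption \ref{a:den} gives
\[
\underline f(R)|X'\Delta|\le\Pp(A\mid R)\le\bar fB\|\Delta\|.
\]
On $A$, the variable $g_\theta$ is within $\Cc\|\xi-\xi_0\|$ of $U'\gamma_0$ or of $-U'\gamma_0$. Also $m_\theta\to m_{\theta_0}=0$ as $\theta\to\theta_0$. Thus $(g_\theta-m_\theta)^2\ge(U'\gamma_0)^2-o(1)$ on $A$, where the $o(1)$ term is nonrandom and tends to zero as $\theta\to\theta_0$. Restrict the expectation defining $D(\theta)$ to $A$ and condition on $R$:
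\[
D(\theta)\ge\E\big[Y(\tau)(U'\gamma_0)^2\underline f(R)|X'\Delta|\big]-o(1)\|\Delta\|\ge\frac{\Delta'\Sigma\Delta}{B\|\Delta\|}-o(1)\|\Delta\|.
\]
The last step uses $|X'\Delta|\le B\|\Delta\|$. The claim follows because $\Sigma$ is positive definite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
For small $x\ne0$ and $\theta=(\xi_0+x,\psi_0)$ we have $g_\theta=x'\phi$. By Proposition \ref{ident},
\[
x'\mathcal Ix=\int_0^\tau\min_m\E\big[a(t)(x'\phi-m)^2\big]d\Lambda_0(t)\ge cD(\theta)>0,
\]
so $\mathcal I$ is positive definite.

Since $n^{1/2}h_n\to0$, we can choose numbers $s_n=o(n^{-1/2})$ with $h_n+n^{-1}\log n=o(s_n)$. By Propositions \ref{cons} and \ref{rate}, with probability tending to one, $\widehat\theta_n$ is interior to $\Theta$ and $\|\widehat\psi_n-\psi_0\|\le s_n$. In that case $\nabla_\xi l_n^*(\widehat\theta_n)=0$. Hence Lemmas \ref{lip} and \ref{smooth}(a) give, with probability tending to one,
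\[
\|\nabla_\xi l_n(\widehat\xi_n,\psi_0)\|\le\Cc\,|k^*(\widehat\psi_n)-k(\psi_0)|_n\le\frac{\Cc}n\sum_ib_i(\psi_0,s_n).
\]
The right side has mean $O(s_n)=o(n^{-1/2})$ by Lemma \ref{smooth}(c). Applying the mean value theorem to each coordinate and using (F2), we obtain
\[
o_p(1)=n^{1/2}\nabla_\xi l_n(\widehat\xi_n,\psi_0)=n^{1/2}\nabla_\xi l_n(\xi_0,\psi_0)-\big(\mathcal I+o_p(1)\big)n^{1/2}(\widehat\xi_n-\xi_0).
\]
The limit of the score in (F2) and Slutsky's lemma finish the proof.
\end{proof}

\subsection{Auxiliary Results}

\begin{lemma}\label{lip}
Under Assumptions \ref{a:time}--\ref{a:cov}, the following holds almost surely for all large $n$. For $F=\ell_n$ and for $F=\nabla_\xi\ell_n$, for all regression components $\xi,\bar\xi$ of points of $\Theta$, and for all $k,\bar k\in[0,1]^n$,
\begin{equation}\label{lipeq}
\|F(\xi,k)-F(\bar\xi,\bar k)\|\le\Cc\big(\|\xi-\bar\xi\|+|k-\bar k|_n\big).
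\end{equation}
\end{lemma}

\begin{proof}
Put $Q_0(t):=n^{-1}\sum_jY_j(t)e^{\xi'\phi_j(k)}$ and $Q_1(t):=n^{-1}\sum_jY_j(t)\phi_j(k)e^{\xi'\phi_j(k)}$, so that
\[
\ell_n=\frac1n\sum_i\delta_i\big[\xi'\phi_i(k)-\log Q_0(T_i)\big],\qquad\nabla_\xi\ell_n=\frac1n\sum_i\delta_i\Big[\phi_i(k)-\frac{Q_1(T_i)}{Q_0(T_i)}\Big].
\]
Each of $\phi_j$, $\xi'\phi_j$, $e^{\xi'\phi_j}$ and $\phi_je^{\xi'\phi_j}$ is a bounded Lipschitz function of $(\xi,k_j)$, with constants that depend only on $B$ and $\Theta$. Their averages over $j$, after multiplication by $\delta_j$ or $Y_j(t)$, are therefore bounded and satisfy (\ref{lipeq}). By the strong law, a.s.\ $n^{-1}\sum_jY_j(\tau)\ge p_\tau/2$ for large $n$, and then $Q_0(t)\ge c$ for all $t\le\tau$, $\xi$ and $k$. Thus $\log Q_0(t)$ and $Q_1(t)/Q_0(t)$ satisfy (\ref{lipeq}) uniformly in $t\le\tau$. Since every $T_i\le\tau$, averaging over $i$ gives the result.
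\end{proof}

\begin{lemma}\label{smooth}
Let Assumptions \ref{a:par}--\ref{a:ker} hold.
\begin{itemize}
\item[(a)] If $\|\bar\psi-\psi\|\le r$, then $|k_i^*(\bar\psi)-k_i(\psi)|\le b_i(\psi,r)$.
\item[(b)] $\rho_n\to0$.
\item[(c)] If Assumptions \ref{a:mom} and \ref{a:den}(a) also hold, then $\E\,b_1(\psi,r)\le\Cc(r+h_n)$ for all $\psi$ and $r\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $|V_i+X_i'\psi|\le Br$, the bound equals one. Otherwise $V_i+X_i'\bar\psi$ has the same sign as $V_i+X_i'\psi$ and has absolute value at least $|V_i+X_i'\psi|-Br$. The claim follows because $\K$ is nondecreasing.

(b) Otherwise, by compactness, there is a subsequence along which $\psi_n\to\psi$ and $\E\,b_1(\psi_n,1/n)$ stays away from zero. But $V+X'\psi\ne0$ a.s., so the argument of $\kappa$ tends to $+\infty$ a.s. As $\kappa(s)\to0$ for $s\to\infty$, this contradicts dominated convergence.

(c) Given $R$, the variable $V+X'\psi=S+X'(\psi-\psi_0)$ has a density bounded by $\bar f$. Therefore
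\[
\E\,b_1(\psi,r)\le2\bar f\int_0^\infty\kappa\Big(\frac{s-Br}{h_n}\Big)ds=2\bar f\Big(Br+h_n\int|s|\,d\K(s)\Big).\qedhere
\]
\end{proof}

\end{document}
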